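\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\usepackage[shortlabels]{enumitem}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{claim}[equation]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem*{process}{The Exposure Process}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{A Sharp Threshold for Graph Bootstrap Percolation in a Polluted Environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In the \emph{polluted $K_s$-bootstrap process}, the edges of a fixed $n$-vertex graph $H$ are infected at the outset, every pair of vertices is \emph{open} with probability $p$, and an open pair becomes infected once it completes an infected copy of $K_s$. For $s=3$ and $H$ connected of bounded degree, Gravner and Kolesnik placed the threshold for infecting all open pairs between $c/\sqrt{\log n}$ and $C\log\log n/\sqrt{\log n}$. We show that neither bound is tight, and we find the sharp threshold for every $s\geq3$. It is
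\[\left(\frac{\log\log n}{(s-1)(s-2)\log n}\right)^{1/(s-1)}\]
for every graph $H$ of bounded degree that satisfies a natural connectivity condition. The proof adapts the step-by-step exposure which Morrison and Noel used for bootstrap percolation in random hypergraphs.
\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a graph on $[n]$ and let $G=G(n,p)$ be a binomial random graph on the same vertices, whose edges we call \emph{open}. For $s\geq3$, the \emph{polluted $K_s$-bootstrap process} starts with the edges of $H$ \emph{infected}. An open pair then becomes infected whenever it lies in an $s$-set all of whose other pairs are infected. We say that $H$ \emph{saturates} $G$ if every open pair is infected in the end.

We are concerned with the value of $p$ at which saturation becomes likely when $H$ has bounded degree. Gravner and Kolesnik~\cite{GK} introduced the model for $s=3$, where the rule is transitive closure. They proved that, for connected $H$, with high probability saturation fails if $p<c/\sqrt{\log n}$ and occurs if $p>C\log\log n/\sqrt{\log n}$. (They work with oriented edges. The undirected statement is recorded in~\cite[Section~1.3]{CPSTZ}.) We know of no later improvement of either bound. The following special case of our main result closes the gap, including the leading constant.

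\begin{thm}\label{thm:triangle}
Fix $\Delta$ and $\eps>0$, and let $H$ be a connected graph on $[n]$ of maximum degree at most $\Delta$. In the polluted $K_3$-bootstrap process, with high probability,
\begin{itemize}
\item if $p\leq(1-\eps)\sqrt{\frac{\log\log n}{2\log n}}$, then at most $n^{1+o(1)}$ pairs become infected;
\item if $p\geq(1+\eps)\sqrt{\frac{\log\log n}{2\log n}}$, then $H$ saturates $G(n,p)$.
\end{itemize}
\end{thm}

Gravner and Kolesnik also raised the problem for larger cliques, with $H$ the $(s-2)$th power of a path. Connectivity of $H$ is then no longer enough to start the process, and we use the following substitute.

\begin{defn}
A \emph{cell} of $H$ is a clique of $H$ with $s-1$ vertices. Two cells are \emph{adjacent} if they share $s-2$ vertices. We call $H$ \emph{$K_{s-1}$-connected} if every vertex lies in a cell and any two cells are joined by a sequence of successively adjacent cells.
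\end{defn}

For $s=3$ this is ordinary connectivity. Examples for general $s$ include the $k$th power of a path or cycle for any $k\geq s-2$, and the graph of a connected triangulated $(s-2)$-manifold. All logarithms are natural. Put
\[p_*=p_*(n,s):=\left(\frac{\log\log n}{(s-1)(s-2)\log n}\right)^{1/(s-1)}.\]

\begin{thm}\label{thm:main}
Fix $s\geq3$, $\Delta$ and $\eps\in(0,1)$, and let $H$ be a graph on $[n]$ of maximum degree at most $\Delta$. The following hold with high probability in the polluted $K_s$-bootstrap process.
\begin{enumerate}[(i)]
\item\label{main:sub} If $p\leq(1-\eps)p_*$, then the ends of every infected pair are at distance $O(\log n/\log\log n)$ in $H$. In particular, at most $n^{1+o(1)}$ pairs become infected.
\item\label{main:super} If $p\geq(1+\eps)p_*$ and $H$ is $K_{s-1}$-connected, then $H$ saturates $G(n,p)$.
\end{enumerate}
\end{thm}

Thus the first-order behaviour of the threshold depends on $s$ alone. For triangles, a path, a square grid and a cubic expander all have the same one.

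\begin{rem}
In the oriented model of~\cite{GK}, each of the two orientations of a pair is open with probability $p$. Forgetting orientations shows that the conclusion of~\ref{main:sub} holds there for $p\leq(1/2-\eps)p_*(n,3)$, which improves the earlier lower bound by a factor of order $\sqrt{\log\log n}$. We do not prove a matching upper bound for that model.
\end{rem}

\subsection{Related Bootstrap Processes}

The $K_s$-bootstrap process is due to Bollob\'as~\cite{Bol}. Balogh, Bollob\'as and Morris~\cite{BBM} studied it with a random initial graph and no pollution; see~\cite{BKKP,KMNPPZ} for recent progress. Pollution was introduced, for lattice models, by Gravner and McDonald~\cite{GM}. If $H$ may be chosen after $G$ has been seen, then one arrives at weak saturation in random graphs, initiated by Kor\'andi and Sudakov~\cite{KS}. The thresholds there are far lower. For example, Cohen Antonir, Peled, Shapira, Tyomkyn and Zhukovskii~\cite{CPSTZ} showed that some spanning tree saturates $G(n,p)$, for $s=3$, as soon as $p\geq(1+\eps)n^{-1/3}$.

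For a fixed $H$, saturation is triggered by a rare local event, as in bootstrap percolation on lattices~\cite{AL,Hol} and jigsaw percolation~\cite{GS}. Theorem~\ref{thm:main} identifies the probability of the cheapest such event.

\subsection{The Exposure Method}

Morrison and Noel~\cite{MN}, extending work of Kor\'andi, Peled and Sudakov~\cite{KPS}, found a sharp threshold for bootstrap percolation in a random subhypergraph of any sufficiently well behaved hypergraph. Their key idea is to reveal the environment one trial at a time, only when the infection asks for it. They then count the configurations rooted at each vertex that govern the supply of future trials. Tree-like configurations determine the threshold, and configurations with extra overlaps are shown to be secondary. A related exposure was used for $G(n,p)$ in~\cite{JLTV}.

We use this idea to prove Theorem~\ref{thm:main}\ref{main:sub}. The new difficulty is that our estimates must hold outside an event of probability less than $1/n$, although they concern only about $\log n/\log\log n$ vertices. At this level of rarity the environment is no longer well behaved: it may contain vertices joined to everything. We therefore grade the vertices by how irregular they are, and we charge each trial for the number of grades that it climbs. The irregular vertices are located by means of maximal disjoint families, a device familiar from upper tail estimates~\cite{JR}.

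The proof of Theorem~\ref{thm:main}\ref{main:super} follows the nucleation and growth scheme of~\cite{GK}. The role of giant components in common neighbourhoods, and the fact that an open star is infected along a path, both appear in~\cite{CPSTZ}.

\subsection{Organisation of the Paper}

Section~\ref{sec:outline} explains the value of $p_*$ and states the two main lemmas. Section~\ref{sec:tools} lists the probabilistic results that we use. In Section~\ref{sec:prelim} we deduce Theorem~\ref{thm:main} from the two lemmas, which are proved in Sections~\ref{sec:sub} and~\ref{sec:super}.

\section{Outline of the Proof}\label{sec:outline}

Throughout, $d:=s-2$. A \emph{hinge} for a pair $xy$ is a $d$-set $\sigma$, disjoint from $\{x,y\}$, such that all pairs in $\sigma\cup\{x,y\}$ other than $xy$ are infected. So an open pair becomes infected when it has a hinge. Implicit constants may depend on $s$, $\Delta$ and $\eps$. We take $n$ large and omit roundings that do not matter.

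We begin with a heuristic. Suppose that all open pairs in a set $U$ are infected, and that a new vertex $z$ is joined in $H$ to a $d$-clique of $U$. This clique has about $|U|p^d$ common neighbours in $U$. Each forms an open pair with $z$ with probability $p$, and each success creates $d$ new $d$-cliques in the neighbourhood of $z$. The neighbourhood of $z$ therefore grows like a branching process of mean $d|U|p^{d+1}$, which is supercritical once $|U|>p^{-(d+1)}/d$.

Below that size, $z$ needs help. If some vertex of $U$ is joined to all of $U$, then one open pair from $z$ to that vertex suffices. This suggests a cost of one factor $p$ for each of the first $p^{-(d+1)}/d$ vertices. There are about $n$ places to try, and indeed
\begin{equation}\label{eq:pstar}
\frac{p^{-(d+1)}}{d}\log\frac1p=(1+o(1))\,a^{-(d+1)}\log n\qquad\text{when }p=ap_*\text{ with $a>0$ fixed}.
\end{equation}

\subsection{The Subcritical Case}\label{sec:outsub}

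Let $p=(1-\eps)p_*$ and $q:=1/p$. Choose an integer $m$ such that $\eta:=1/(m+1)\leq\eps/10$, and set
\[\delta:=\frac{\eta^2}{d+3},\qquad t:=q^{\delta},\qquad \ell:=\left\lfloor\frac{(1-2\eta)q^{d+1}}{d}\right\rfloor.\]
At any moment, a vertex is \emph{light} if it lies in fewer than $t$ infected pairs, and \emph{heavy} otherwise. Given $W\subseteq[n]$, we slow the infection down as follows.

\begin{process}
Initially the edges of $H$ are infected. At each step, take the first pair outside $E(H)$ that has not been examined and has a hinge contained in $W$. Choose the first such hinge for it. (Here ``first'' refers to fixed orderings.) \emph{Examine} the pair: if it is open, then infect it and call the examination a \emph{success}. Halt when no such pair remains, or as soon as one of the following holds:
\begin{enumerate}[(H1)]
\item at least $\ell$ vertices are heavy;
\item there have been $\ell$ successes whose chosen hinge contained a vertex that was light at the time.
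\end{enumerate}
\end{process}

\begin{lem}\label{lem:sub}
If $|W|=O(\ell)$, then the exposure process halts with (H1) or (H2) with probability at most $q^{-(1-7\eta)\ell}$.
\end{lem}

The main work concerns (H1). We show that almost every heavy vertex must have reached a small set of irregular vertices while it was still light, and that each such journey costs nearly a full factor $p$.

\subsection{The Supercritical Case}\label{sec:outsuper}

Let $p\geq(1+\eps)p_*$ and let $H$ be $K_{s-1}$-connected. In this case we put
\[q:=\frac{1}{(1+\eps/2)p_*},\qquad \eta:=\eps/4.\]
We may assume that $G$ contains independent random graphs $G_0,\dots,G_4$, where $G_0$ has edge probability $1/q$ and each of the others has edge probability $\eps p_*/8=\Theta(1/q)$.

Call a pair \emph{ready} if it is an edge of $H$ or eventually has a hinge. Call a set \emph{ripe} if all of its pairs are ready. Both properties persist when more pairs are opened, and every open ready pair becomes infected. A \emph{nucleus} is a ripe set of at least $q^{3d+3}$ vertices which includes $d$ vertices of some cell.

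A \emph{patch} is a sequence $v_1,\dots,v_M$ of distinct vertices such that $v_1,\dots,v_{d+1}$ form a cell and each $v_k$ with $k>d$ is joined in $H$ to all of some $d$-clique $\sigma_k\subseteq\{v_1,\dots,v_{k-1}\}$ of $H$.

\begin{lem}\label{lem:super}
Let $P$ be a patch with $q^{3d+5}$ vertices. Run the process inside $P$, using only the open pairs in $G_0\cup\dots\cup G_3$. Then $P$ contains a nucleus with probability at least
\[\exp\left(-(1+\eta+o(1))\frac{q^{d+1}}{d}\log q\right).\]
\end{lem}

\section{Probabilistic Tools}\label{sec:tools}

We use the inequalities of Chernoff, Harris and Janson in their standard forms~\cite{JLR}, together with the following results.

\subsection{Concentration Inequalities}

The first is a consequence of Finner's inequality~\cite{Fin}; see~\cite{GLSS}.

\begin{thm}\label{thm:read2}
For every $\gamma>0$ there is $c>0$ with the following property. Let $X$ be a sum of indicator variables that are functions of independent trials, where each trial affects at most two of the indicators. Then $\PP(X\geq x)\leq e^{-cx}$ for all $x\geq(1+\gamma)\EE X$.
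\end{thm}

\begin{lem}\label{lem:weights}
Suppose that finitely many trials $\xi_1,\xi_2,\dots\in\{0,1\}$ are performed, each succeeding with probability $p$ given the past. Let $a_i\geq0$ be determined before the $i$th trial. Then
\[\PP\left(\sum_i a_i\xi_i\geq x\ \text{ and }\ p\sum_i(e^{a_i}-1)\leq y\right)\leq e^{y-x}.\]
In particular, if at most $N$ trials are selected, each before it is performed, then at least $k$ of them succeed with probability at most $(eNp/k)^k$.
\end{lem}

\begin{proof}
The partial products of $\exp\left(a_i\xi_i-p(e^{a_i}-1)\right)$ form a supermartingale, so the first statement is Markov's inequality. For the second we may assume that $k>Np$. Give the selected trials weight $\log(k/Np)$ and the others weight zero.
\end{proof}

\begin{lem}\label{lem:walk}
Fix $\gamma\in(0,1)$ and $c_0>0$. Let $S_k$ be the number of successes among the first $k$ of a sequence of independent trials with success probability $\rho$. If $h\rho\geq c_0$, then
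\[\PP\left(S_k\geq(1-\gamma)\rho k\text{ for all }k\geq h\right)\geq\exp\left(-Ce^{-ch\rho}\right),\]
where $c,C>0$ depend only on $\gamma$ and $c_0$.
\end{lem}

\begin{proof}
It suffices that $S_{k_i}\geq(1-\gamma/2)\rho k_i$ for all $k_i=(1+\gamma/2)^ih$ with $i\geq0$. These events are increasing, and the $i$th has probability at least $1-e^{-\gamma^2\rho k_i/8}$. Now apply Harris' inequality.
\end{proof}

\subsection{Clique Percolation}

Divide the $(r+1)$-cliques of a graph into \emph{classes}, namely the components of the relation of sharing $r$ vertices.

\begin{thm}[Bollob\'as and Riordan~\cite{BR}]\label{thm:BR}
Fix $r\geq1$ and $\mu>1$, and suppose that $rN\rho^r\to\mu$ as $N\to\infty$. There is $c>0$ such that, with high probability, some class of $G(N,\rho)$ has at least $c\nu$ members, where $\nu$ is the expected number of $(r+1)$-cliques.
\end{thm}

\begin{cor}\label{cor:BR}
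In the same setting, condition on a fixed $r$-set $\sigma$ being a clique. With probability $\Omega(1)$, the set $\sigma$ lies in an $(r+1)$-clique whose class covers $\Omega(N)$ vertices.
\end{cor}

\begin{proof}
Work first without conditioning, and let $D_v$ count the $(r+1)$-cliques through $v$. Since $N^j\rho^{j(j+1)/2}=\Omega(1)$ for $1\leq j\leq r$, we have $\EE\sum_vD_v^2=O(\nu^2/N)$. By Markov's inequality and Cauchy--Schwarz, with probability at least $1/2$ the class given by Theorem~\ref{thm:BR} covers at least $c'N$ vertices, for some constant $c'>0$.

So the expected number of cliques whose class covers at least $c'N$ vertices is $\Omega(\nu)$. Let $Y$ count those that contain $\sigma$. By symmetry, the conditional expectation of $Y$ is $\Omega(N\rho^r)=\Omega(1)$. Also $Y$ is at most the number of common neighbours of $\sigma$, which has bounded second moment. Hence $Y>0$ with probability $\Omega(1)$.
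\end{proof}

\section{Preliminaries}\label{sec:prelim}

In this section we derive Theorem~\ref{thm:main} from Lemmas~\ref{lem:sub} and~\ref{lem:super}. The first part is an argument of Aizenman--Lebowitz type~\cite{AL}.

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{main:sub}]
By monotonicity we may take $p=(1-\eps)p_*$. For a pair $e$ that is eventually infected, let $W(e)$ be a smallest set such that $e$ can be infected using only hinges contained in $W(e)$. Thus $W(e)=\emptyset$ for $e\in E(H)$.

We first observe that $W(e)\cup e$ is connected in $H$. Take an infection of $e$ with hinges in $W(e)$. By induction on time, each infected pair, together with the hinges used in deriving it, forms a connected set in $H$. By minimality, the hinges used in deriving $e$ cover $W(e)$.

It therefore suffices to show that, with high probability, $|W(e)|<(d+1)\ell$ for all infected $e$. Indeed, $\ell=O(\log n/\log\log n)$, and only $n\Delta^{O(\ell)}=n^{1+o(1)}$ pairs are at distance $O(\ell)$ in $H$.

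Suppose otherwise. Let $e$ be the first pair to be infected for which $W:=W(e)$ has size at least $(d+1)\ell$. Taking the union of the hinge of $e$ and the sets $W(e')$ for the other pairs $e'$ of the same $K_s$, we get $|W|\leq d+\binom s2(d+1)\ell$.

Run the exposure process with this set $W$. If it halts with neither (H1) nor (H2), then it infects $e$. By minimality, every vertex of $W$ then lies in the chosen hinge of a success. Fewer than $\ell$ of these vertices are ever heavy, and the successes counted in (H2) account for fewer than $d\ell$ others. This contradicts $|W|\geq(d+1)\ell$, so (H1) or (H2) occurs.

As $W\cup e$ is connected in $H$, there are at most $ne^{O(\ell)}=n^{1+o(1)}$ possibilities for $W$. By~\eqref{eq:pstar} and the choice of $\eta$,
\[(1-7\eta)\ell\log q\geq(1-o(1))\frac{1-9\eta}{(1-\eps)^{2}}\log n\geq(1+\eps-o(1))\log n.\]
Lemma~\ref{lem:sub} and a union bound complete the proof.
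\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}\ref{main:super}]
Let $M:=q^{3d+5}=n^{o(1)}$. The adjacency graph of the cells is connected, has bounded degree and has $\Theta(n)$ nodes. For any large constant $C$, a spanning tree of it contains $\Omega(n/M)$ disjoint subtrees, each with at least $CM$ and at most $O(M)$ nodes. Every vertex lies in $O(1)$ cells. Hence the cells of each subtree contain a patch with $M$ vertices, and each of these patches meets $O(M)$ others. We obtain $n^{1-o(1)}$ disjoint patches.

By~\eqref{eq:pstar}, the probability in Lemma~\ref{lem:super} is at least $n^{-1+c}$ for some $c>0$. Disjoint patches behave independently, so with high probability $G_0\cup\dots\cup G_3$ produces a nucleus $Q$.

Now reveal $G_4$. A given set of at most $2d+1$ vertices has no common $G_4$-neighbour in $Q$ with probability $\exp(-\Omega(q^{d+2}))$. Since $\log n=O(q^{d+1}\log q)$, with high probability all such sets have a common neighbour in $Q$.

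Let $Y$ be the set of vertices all of whose open pairs to $Q$ become infected. Then $Q\subseteq Y$, so $Y$ includes $d$ vertices of a cell. Suppose that $Y\neq[n]$. Following a sequence of adjacent cells, we find $v\notin Y$ which is joined in $H$ to a $d$-clique $\sigma\subseteq Y$ of $H$.

Let $vw$ be open, with $w\in Q$. Choose $u_1,\dots,u_d\in Q$ in turn, each joined in $G_4$ to $\sigma\cup\{v,w\}$ and to its predecessors. The pairs $vu_i$ become infected in turn, with a hinge consisting of $u_1,\dots,u_{i-1}$ and $d-i+1$ vertices of $\sigma$. Then $\{u_1,\dots,u_d\}$ is a hinge for $vw$. Thus $v\in Y$, a contradiction.

So $Y=[n]$. Any two vertices have a $d$-clique of $G_4[Q]$ in their common $G_4$-neighbourhood, and this clique is a hinge for them. Hence every open pair becomes infected.
\end{proof}

\section{The Subcritical Case}\label{sec:sub}

In this section we prove Lemma~\ref{lem:sub}, with the parameters of Subsection~\ref{sec:outsub}. Let $V$ consist of $W$ and its neighbours in $H$, so that $|V|=O(\ell)$. By induction, every examined pair lies inside $V$, and so all heavy vertices lie in $V$. Let $U$ be the set of heavy vertices when the process halts. Then $|U|\leq\ell+1$.

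We write $N(z)$ for the set of vertices currently joined to $z$ by an infected pair, and we put $\Gamma:=G\cup H$. In this section, cliques and common neighbours are taken in $\Gamma$.

Condition (H2) is quickly dealt with. If the chosen hinge of an examined pair contains a light vertex $u$, then the pair lies in $N(u)$. There are at most $|W|t^2$ such examinations, so Lemma~\ref{lem:weights} gives
\begin{equation}\label{eq:H2}
\PP(\text{(H2) occurs})\leq\left(e|W|t^2p/\ell\right)^\ell\leq q^{-(1-3\delta)\ell}.
\end{equation}

For the analysis of (H1) we reveal a little more. As soon as two vertices are both heavy, we look at whether their pair is open. This has no effect on which pairs are examined or infected. Say that an examination of $zw$ is \emph{made by $z$} if $z$ is light just before it. The pair has then not been looked at, so the examination succeeds with probability $p$ given everything revealed so far.

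\subsection{Grading the Irregular Vertices}

\begin{lem}\label{lem:codeg}
With probability at least $1-q^{-2\ell}$ the following holds for all $a\in\{d,d+1\}$, all $X\subseteq V$ and all $T\in[q^\eta,q]$ with $T\geq(1+\eta)|X|p^a$. Every family of pairwise disjoint $a$-subsets of $V$, each having more than $T$ common neighbours in $X$, has fewer than $\ell\log^2q/T$ members.
\end{lem}

\begin{proof}
After rounding, there are at most $q$ values of $T$ to consider. Fix $a$, $X$, $T$ and $k:=\lceil\ell\log^2q/T\rceil$ disjoint $a$-sets. For one of these sets $\sigma$ and a vertex $w\in X\setminus\sigma$, consider the indicator that $w$ is joined to all of $\sigma$ in $G$. Each pair of vertices affects at most two of these indicators, and their sum has mean at most $kT/(1+\eta)$.

If every one of the $k$ sets has more than $T$ common neighbours in $X$, then the sum is at least $k(T-a\Delta)$. By Theorem~\ref{thm:read2}, this has probability $e^{-\Omega(kT)}$. There are at most $2q\cdot2^{|V|}|V|^{(d+1)k}=e^{o(kT)}$ choices in all, and $kT\geq\ell\log^2q$.
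\end{proof}

For $u\in V$, let $\lambda(u)$ be the number of vertices $w\in V$ such that, at some moment, $w$ is light and $u\in N(w)$. Then $\sum_u\lambda(u)\leq|V|t$. For $0\leq i<j\leq m$, put
\[T_{ij}:=q^{1-(j-i)\eta+3\delta}.\]

\begin{lem}\label{lem:levels}
If the conclusion of Lemma~\ref{lem:codeg} holds, then there are sets $V=X_0\supseteq X_1\supseteq\dots\supseteq X_m$ with $|X_1|=o(\ell)$ such that:
\begin{enumerate}[(L1)]
\item every $d$-subset of $V\setminus X_m$ has at most $(1-\eta)q/d$ common neighbours in $U$;
\item every $(d+1)$-subset of $V\setminus X_m$ has at most $q^{1-\eta}$ common neighbours in $V$;
\item $\lambda(u)\leq q^{1-\eta}$ for all $u\in V\setminus X_m$;
\item for $0\leq i<j\leq m$, every $d$-subset of $V\setminus X_{i+1}$ has at most $T_{ij}$ common neighbours in $X_j$.
\end{enumerate}
\end{lem}

\begin{proof}
Take a maximal disjoint family of $d$-subsets of $V$ exceeding the bound in (L1), and a maximal disjoint family of $(d+1)$-subsets exceeding the bound in (L2). Let $X^*$ be their union together with all $u$ such that $\lambda(u)>q^{1-\eta}$. We have $(1+\eta)|U|p^d\leq(1-\eta)q/d$ and $|V|p^{d+1}=O(1)$, so Lemma~\ref{lem:codeg} applies to both families. Since $1-\eta=m\eta$, we get $|X^*|=O(\ell q^{-m\eta+\delta})$. Properties (L1)--(L3) hold whenever $X_m\supseteq X^*$.

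Start with $X_1=\dots=X_m=X^*$. While some $d$-set $\sigma$ violates (L4) for some pair $(i,j)$, add $\sigma$ to each of $X_1,\dots,X_{i+1}$. We show that throughout this procedure
\begin{equation}\label{eq:sizes}
|X_k|\leq\ell q^{-k\eta+2\delta}\qquad\text{for }1\leq k\leq m.
\end{equation}
Suppose that~\eqref{eq:sizes} holds just before an addition. Then $T_{ij}\geq2|X_j|p^d$ and $T_{ij}\in[q^\eta,q]$ for all $i<j$. The sets chosen for a given pair $(i,j)$, including the new one, are disjoint, and each has more than $T_{ij}$ common neighbours in the current $X_j$. As $(j+1)\eta\leq1$, Lemma~\ref{lem:codeg} bounds their number by
\[\ell\log^2q/T_{ij}\leq\ell q^{-(i+1)\eta}.\]
Only pairs with $i+1\geq k$ contribute to $X_k$. So after the addition we have $|X_k|\leq|X^*|+dm^2\ell q^{-k\eta}$, which gives~\eqref{eq:sizes} again.

The procedure ends with (L4) satisfied, and $|X_1|=o(\ell)$ because $2\delta<\eta$.
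\end{proof}

When such sets exist, fix a choice of them. They depend on the whole of $G$, so we shall not treat them as known while the process runs. An examination made by $z$ is \emph{safe for $z$} if $N(z)\cap X_m=\emptyset$ just before it.

\subsection{Tracking a Light Vertex}

\begin{prop}\label{prop:track}
With probability at least $1-3q^{-2\ell}$, the sets of Lemma~\ref{lem:levels} exist and at most $2\eta\ell$ vertices of $U$ make only safe examinations.
\end{prop}

\begin{proof}
Let $N^*(z)$ be the set of heavy vertices in $N(z)$. An examination of $zw$ made by $z$, with chosen hinge $\sigma$, is \emph{ordinary for $z$} if all vertices of $\sigma\cup\{w\}$ are heavy and $w$ has no $\Gamma$-neighbour in $N^*(z)\setminus\sigma$. Otherwise it is \emph{exceptional for $z$}. Pairs of heavy vertices have been revealed, so the type of an examination is known before its outcome.

Put $K:=\lceil20/\eta^2\rceil$. Call $z$ \emph{lucky} if at least $K$ of its first $q^{1-\eta/2}$ exceptional examinations succeed. An examination is made by at most two vertices. So if $\eta\ell$ vertices are lucky, then there are at least $10\ell/\eta$ successes among at most $|V|q^{1-\eta/2}$ selected examinations. By Lemma~\ref{lem:weights}, this has probability at most $q^{-2\ell}$.

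An examination is ordinary for at most one vertex, since its other end is heavy. We may therefore draw the outcomes of the ordinary examinations of each $z$ from a separate infinite sequence of independent trials, with the sequences independent of each other. Let $c>0$ be a small constant, specified below. Call $z$ \emph{fast} if, for some $k\geq ct$, its sequence has $k$ successes among the first $(1-\eta^2)kq$ terms. By the Chernoff bound, each vertex is fast with probability $e^{-\Omega(t)}$. Hence $\eta\ell$ vertices of $V$ are fast with probability at most $2^{|V|}e^{-\Omega(t\ell)}\leq q^{-2\ell}$.

In view of Lemmas~\ref{lem:codeg} and~\ref{lem:levels}, it remains to prove the following.

\begin{claim}
If $z\in U$ makes only safe examinations, then $z$ is lucky or fast.
\end{claim}

All hinges of the examinations made by $z$ lie in one set $B\subseteq V\setminus X_m$ with $|B|<t$, namely $N(z)\cap V$ just before the last of them. There are three ways for an examination of $zw$ to be exceptional for $z$.
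\begin{itemize}
\item The hinge contains a light vertex $u$. Then $w\in N(u)$, which leaves at most $t^2$ choices for $w$.
\item The vertex $w$ is light. By (L3), there are at most $tq^{1-\eta}$ choices for $w$.
\item The vertex $w$ is a common neighbour of $d+1$ vertices of $B$. By (L2), there are at most $t^{d+1}q^{1-\eta}$ choices for $w$.
\end{itemize}
The total is less than $q^{1-\eta/2}$. So, assuming that $z$ is not lucky, it has fewer than $K$ exceptional successes.

Call a neighbour of $z$ \emph{special} if it comes from $H$ or from an exceptional success. Up to the moment when $z$ becomes heavy, it has at most $J:=\Delta+K$ special neighbours. It therefore has at least $t/2$ ordinary successes.

We count the $d$-cliques in $N^*(z)$ during this time. A vertex gained by an ordinary success has exactly $d$ neighbours in $N^*(z)$ when it arrives, and they form a clique. This has two consequences. First, each ordinary success increases the count by exactly $d$. Second, after $k$ ordinary successes the non-special vertices span at most $2^dk+1$ cliques of all sizes, including the empty one. The count is then at most $2^{J+d}(k+1)$.

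The only other way for the count to change is that a special vertex enters $N^*(z)$. These entries divide time into at most $J+1$ phases. Let $k_i$ be the number of ordinary successes by the end of phase $i$, with $k_0=0$, and put $L:=2^{J+d+1}/\eta$. Since $t\to\infty$, some $i$ satisfies
\[k_i+1\geq L(k_{i-1}+1).\]
For the last such $i$ we have $k_i+1\geq t/(2L^{J})$. So $k_i\geq ct$ with $c:=1/(4L^{J})$.

The $k_i$th ordinary success occurs in phase $i$. At that moment, the number of $d$-cliques in $N^*(z)$ is at most
\[2^{J+d}(k_{i-1}+1)+dk_i\leq(1+\eta)dk_i.\]
The hinge of every ordinary examination so far is one of these cliques, and it avoids $X_m$. By (L1), each such clique serves for at most $(1-\eta)q/d$ ordinary examinations. Hence at most $(1-\eta^2)k_iq$ of them have been made, and $z$ is fast. This proves the claim and the proposition.
\end{proof}

\subsection{The Cost of Reaching the Top Level}

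Given nested sets $V=X_0\supseteq\dots\supseteq X_m$, the \emph{level} of $w\in V$ is the largest $j$ with $w\in X_j$. The \emph{height} of $z$ at a given moment is the largest level of a vertex in $N(z)\cap V$, or zero if there is none. Let $Z$ be the set of vertices in $V\setminus X_1$ with no $H$-neighbour in $X_1$. Vertices of $Z$ start at height zero.

\begin{prop}\label{prop:climb}
The probability that there are nested sets satisfying (L4), for which at least $(1-3\eta)\ell$ vertices of $Z$ reach height $m$ while light, is at most $q^{-(1-6\eta)\ell}$.
\end{prop}

\begin{proof}
There are $(m+1)^{|V|}=e^{O(\ell)}$ nested sequences. Fix one before the process starts.

Consider an examination of $zw$ made by a vertex $z\in Z$ of height $i$, where $w$ has level $j>i$. Give it the weight
\[a_{ij}:=\big((j-i)\eta-(d+3)\delta\big)\log q>0.\]
This is unambiguous, because $w\in X_1$ and so $w\notin Z$. All other trials have weight zero.

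Suppose that (L4) holds, and fix $z$, $i$ and $j$. The hinges of the corresponding examinations lie in a set of fewer than $t$ vertices which avoids $X_{i+1}$. So there are at most $t^dT_{ij}$ of these examinations. The weights were chosen so that $pe^{a_{ij}}t^dT_{ij}=1$. Thus the sum $p\sum(e^{a}-1)$ in Lemma~\ref{lem:weights} is at most $m^2|V|=O(\ell)$.

A vertex of $Z$ which reaches height $m$ while light does so through at most $m$ weighted successes. Their total weight is at least
\[\big(m\eta-m(d+3)\delta\big)\log q\geq(1-2\eta)\log q.\]
By Lemma~\ref{lem:weights} and a union bound, the probability in question is at most
\[e^{O(\ell)}q^{-(1-2\eta)(1-3\eta)\ell}\leq q^{-(1-6\eta)\ell}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sub}]
Suppose that (H1) and the conclusion of Proposition~\ref{prop:track} both hold. Then at least $(1-2\eta)\ell$ vertices make an examination that is not safe, and so reach height $m$ while light. All but $(\Delta+1)|X_1|=o(\ell)$ of them lie in $Z$, so the event of Proposition~\ref{prop:climb} occurs. Together with~\eqref{eq:H2}, this bounds the probability of (H1) or (H2) by
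\[q^{-(1-3\delta)\ell}+3q^{-2\ell}+q^{-(1-6\eta)\ell}\leq q^{-(1-7\eta)\ell}.\qedhere\]
\end{proof}

\section{The Supercritical Case}\label{sec:super}

In this section we prove Lemma~\ref{lem:super}, with the parameters of Subsection~\ref{sec:outsuper}. Fix a patch $v_1,\dots,v_M$ with $M=q^{3d+5}$, and write $P_k:=\{v_1,\dots,v_k\}$. Everything takes place inside $P_M$. For $r\geq1$, put $N_r:=(1+\eta)q^{r+1}/r$. We use the following observation in both cases below.

\begin{lem}\label{lem:star}
Let $i\leq d$. If $v_iv_j$ is open for all $j\leq k$ with $j\neq i$, then all of these pairs become infected.
\end{lem}

\begin{proof}
We use induction on $j$. If $j\leq d$ or $v_i\in\sigma_j$, then $v_iv_j\in E(H)$. Otherwise $\sigma_j$ is a hinge for $v_iv_j$.
\end{proof}

\subsection{Larger Cliques}

Let $\sigma\subseteq U$ with $|\sigma|=r$, and let $v\notin U$ be such that $\sigma\cup\{v\}$ is a clique of $H$. Work in the graph consisting of $G_0\cup G_1$ and this clique. Let $C$ be the smallest set which contains $\sigma$ and contains every neighbour of $v$ in $U$ that is joined to all of an $r$-clique in $C$. Define $E_r(v,\sigma,U)$ to be the event that every vertex of $U\setminus C$ is joined to all of an $r$-clique in $C$. This event is increasing.

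\begin{lem}\label{lem:spread}
Let $1\leq r\leq d$, let $|U|\leq M$ and put $b:=\lfloor(|U|-r)/N_r\rfloor$. Assume that $b\geq1$, and that $b\geq q^{1/3}$ if $r=1$. Then, for some constant $c>0$,
\[\PP(E_r(v,\sigma,U))\geq1-e^{-cb}-e^{-q^c}.\]
\end{lem}

\begin{proof}
Choose $b$ disjoint blocks of size $N_r$ in $U\setminus\sigma$, and reveal $G_0$. With probability $1-o(1)$, the vertex $v$ has at least $(1+\eta/2)q^r/r$ neighbours in a given block. Apply Corollary~\ref{cor:BR} to $\sigma$ together with that many of them. With probability $\Omega(1)$, the block contributes $\Omega(q^r)$ vertices to $C$. The blocks involve disjoint sets of pairs. So with probability at least $1-e^{-cb}$, the graph $G_0$ alone produces a set $C_0\subseteq C$ of size $\Omega(bq^r)$.

Now reveal $G_1$. By the Chernoff bound, with probability $1-e^{-q^{\Omega(1)}}$ a given vertex $w\in U\setminus C_0$ has $\Omega(bq^{r-1})$ neighbours in $C_0$. For $r=1$ this is all that we need. For $r\geq2$, Janson's inequality shows that these neighbours span an $r$-clique with probability $1-e^{-\Omega(q)}$, since $j(r-1)-\binom j2\geq1$ for $2\leq j\leq r$. A union bound over $w$ finishes the proof.
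\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:super} for $d\geq2$]
Put $k_0:=q^{d+1/2}$ and $k_1:=N_d+d$. For each $k>d$, let $\sigma_k'$ be a $(d-1)$-subset of $\sigma_k\setminus\{v_1\}$. Consider the following increasing events:
\begin{enumerate}[(a)]
\item in $G_0$, each of $v_1,\dots,v_d$ is joined to the rest of $P_{k_0}$, and $v_1$ is joined to the rest of $P_{k_1}$;
\item $E_{d-1}(v_k,\sigma_k',P_{k-1}\setminus\{v_1\})$ holds for all $k_0<k\leq k_1$;
\item $E_d(v_k,\sigma_k,P_{k-1})$ holds for all $k_1<k\leq M$.
\end{enumerate}

Suppose that they all occur. By Lemma~\ref{lem:star}, the pairs in (a) become infected. Using the hinge $P_d$, we see that $P_{k_0}$ is ripe. Now let $k>k_0$ and assume that $P_{k-1}$ is ripe.

If $k>k_1$, then the pairs from $v_k$ to the set $C$ in (c) become infected in the order in which $C$ is generated. Event (c) then supplies a hinge for every other pair from $v_k$ to $P_{k-1}$. If $k\leq k_1$, then the same argument applies to (b), with $v_1$ added to each hinge. So $P_k$ is ripe in either case, and by induction $P_M$ is a nucleus.

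Event (a) has probability at least $q^{-dk_0-k_1}=q^{-(1+o(1))N_d}$. In (b) we have $b\geq q^{1/3}$ for every $k$, so (b) has probability $1-o(1)$ by Lemma~\ref{lem:spread}. In (c), each value $b\geq1$ arises for $O(N_d)$ values of $k$. By Lemma~\ref{lem:spread} and Harris' inequality, (c) has probability at least
\[\prod_{b\leq M}\left(1-e^{-cb}-e^{-q^c}\right)^{O(N_d)}\geq e^{-O(N_d)},\]
where only the values of $b$ that arise are included; the terms $e^{-q^c}$ contribute $o(1)$ to the logarithm because $M=q^{O(1)}$. One more application of Harris' inequality gives the bound $q^{-(1+o(1))N_d}$, as required.
\end{proof}

\subsection{Triangles}

Now let $d=1$. Just above the critical size, a new vertex infects only a fraction of its open pairs, so ripeness is not passed on from $P_{k-1}$ to $P_k$. We pass on a dense graph of ready pairs instead.

\begin{lem}\label{lem:round}
Fix $\beta>0$. Let $F$ be a graph of ready pairs on a set $U$ of size $N$, with minimum degree at least $\beta(N-1)$. Let $P'\supseteq U$ be connected in $H$, with $2N\leq|P'|\leq M$. Open each pair in $P'$ independently with probability $\rho=\Theta(1/q)$, and suppose that $\mu:=\beta N\rho^2\geq1+\eta$. There are constants $c,C>0$ such that, with probability at least $\frac13\exp(-C|P'|e^{-c\mu})$, both of the following hold:
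\begin{enumerate}[(i)]
\item some vertex lies in at least $c|P'|/q$ infected pairs;
\item $P'$ contains a graph of ready pairs with minimum degree at least $c|P'|$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\gamma>0$ be small in terms of $\eta$, and put $h:=\lfloor\gamma\mu/(2\rho)\rfloor$. First reveal the graph $F'$ of newly opened edges of $F$. All of these edges become infected.

Let $Y\subseteq U$ with $1\leq|Y|\leq\gamma/\rho$. A vertex outside $Y$ with $j$ neighbours in $Y$ in $F$ has a neighbour there in $F'$ with probability at least $(1-\gamma)j\rho$. So the expected number of $F'$-neighbours of $Y$ outside $Y$ is at least $(1-2\gamma)\mu|Y|/\rho$. The Chernoff bound gives an error probability $e^{-\Omega(q|Y|)}$, which beats the $N^{|Y|}$ choices for $Y$. Thus, with probability $1-o(1)$,
\begin{equation}\label{eq:expand}
\text{every such $Y$ has at least $(1-3\gamma)\mu|Y|/\rho$ neighbours outside $Y$ in $F'$.}
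\end{equation}
Fix such an $F'$. In particular, each $u\in U$ has a set $S_u\subseteq U$ of $h$ vertices joined to it by infected pairs.

Order $P'\setminus U$ so that each vertex $v$ has an $H$-neighbour $u$ that is in $U$ or precedes $v$. When $v$ is reached, $S_u$ has been defined. Reveal the pairs from $v$ to $S_u$, and say that $w$ is \emph{found} if $vw$ is newly opened. Whenever $w$ is found, reveal the remaining pairs from $v$ to the $F'$-neighbours of $w$. Let $Y$ be the final set of found vertices. All pairs from $v$ to $Y$ become infected. Say that $v$ \emph{succeeds} if $|Y|\geq h$, and in that case choose $S_v\subseteq Y$ of size $h$.

Draw the outcomes for $v$ from an infinite sequence of trials. Suppose that, for every $k\geq h$, the first $k$ trials contain at least $(1-\gamma)\rho k$ successes. At least $h$ pairs are revealed, so $Y\neq\emptyset$. If $|Y|\leq\gamma/\rho$, then~\eqref{eq:expand} gives
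\[|Y|\geq(1-\gamma)(1-3\gamma)\mu|Y|>|Y|,\]
which is absurd. So we may apply~\eqref{eq:expand} to a subset of $Y$ of size $\lfloor\gamma/\rho\rfloor$, and we obtain $|Y|\geq(1-5\gamma)\gamma\mu/\rho\geq h$. By Lemma~\ref{lem:walk}, whatever the past, $v$ succeeds with probability at least
\[\pi:=\exp(-Ce^{-c\mu})=\Omega(1).\]

Put $n':=|P'\setminus U|\geq|P'|/2$. Let $\widetilde\PP$ be the law in which the pairs from each $v$ to $U$ are sampled in turn, conditioned on $v$ succeeding. Every event $\mathcal E$ satisfies $\PP(\mathcal E\mid F')\geq\pi^{n'}\widetilde\PP(\mathcal E)$. It is therefore enough to show that (i) and (ii) hold with $\widetilde\PP$-probability at least $1/2$.

By averaging, some $u\in U$ lies in at least $n'h/N=\Omega(|P'|/q)$ of the sets $S_v$ with $v\in P'\setminus U$. This gives (i).

For (ii), let all sums run over ordered pairs of distinct vertices of $P'\setminus U$. By convexity,
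\[\sum|S_v\cap S_{v'}|\geq\frac{(n'h)^2}{N}-n'h=\Omega(n'^2\mu).\]
If $v'$ precedes $v$, then $|S_v\cap S_{v'}|$ is at most the number of newly opened pairs from $v$ to $S_{v'}$. Before conditioning, this number is binomial with parameters $h$ and $\rho$. Its second moment under $\widetilde\PP$ is therefore $O(\mu^2/\pi)=O(\mu^2)$. By Markov's inequality, with $\widetilde\PP$-probability at least $1/2$,
\[\sum|S_v\cap S_{v'}|^2=O(n'^2\mu^2).\]
By Cauchy--Schwarz, $\Omega(n'^2)$ pairs $vv'$ then have $S_v\cap S_{v'}\neq\emptyset$. These pairs are ready, and the graph that they form has a subgraph of minimum degree $\Omega(n')$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:super} for $d=1$]
With probability $q^{-(1+o(1))N_1}$, the vertex $v_1$ is joined in $G_1$ to the rest of $P_{N_1}$. By Lemma~\ref{lem:star}, the set $P_{N_1}$ is then ripe. We now apply Lemma~\ref{lem:round} three times, each time with an unrevealed random graph.

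In the first round we use $G_0$, with $F$ the complete graph on $P_{N_1}$ and $P'=P_{q^2\sqrt{\log q}}$. Here $\mu=1+\eta$, so the round succeeds with probability at least $\exp(-O(q^2\sqrt{\log q}))$.

In the second round we use $G_2$, with $F$ the graph just obtained and $P'=P_{q^2\log^2q}$. Now $\beta=\Omega(1)$ and $\mu=\Omega(\sqrt{\log q})$, so the round succeeds with probability at least $e^{-o(q^2)}$.

In the third round we use $G_3$, with $F$ the graph from the second round and $P'=P_M$. Now $\mu=\Omega(\log^2q)$, so the round succeeds with probability at least $1/4$.

At the end, some vertex is joined by infected pairs to a set of $\Omega(M/q)\geq q^6$ vertices. It is a hinge for every pair in that set, so the set is a nucleus. The product of the four probabilities is $q^{-(1+o(1))N_1}$, as required.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}. Theorem~\ref{thm:triangle} is the case $s=3$.

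\end{document}
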